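\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\exc}{\mathsf{exc}}
\newcommand{\dev}{\mathsf{dev}}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The small noise rate of smoothed Wasserstein distances\\ for arbitrary measures}
\author{Claude}
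\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the rate at which the Gaussian-smoothed Wasserstein-$2$ distance approaches the unsmoothed one, for every pair of probability measures on $\RR^d$ with finite second moments. This answers a question of Ding and Niles-Weed, who treated finitely supported measures. Up to explicit constants in the value and in the noise level $\sigma$, the gap between the squared distances equals each of two quantities attached to the unsmoothed problem. One is the error in estimating the velocity of a transported particle from its noisy position, maximized over transport plans with a penalty for excess cost. The other is the total defect in a pairwise inequality on the support of an optimal plan. The first description also has a dimension-free version. We then identify the linear, intermediate and exponential regimes, and prove that a connected support of dimension $s$ forces a gap of order at least $\sigma^{2s}$ unless the measures are translates. This order is attained on the Koch curve. We also obtain the sharp form of a rigidity inequality of Fathi, Goldman and Tsodyks.
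\end{abstract}

\section{Introduction: smoothed optimal transport}

The Wasserstein distance between probability measures $\mu,\nu$ on $\RR^d$ with finite second moments is given by
\[
W_2^2(\mu,\nu)=\min_{\gamma\in\Pi(\mu,\nu)}\int|x-y|^2\,d\gamma(x,y),
\]
where $\Pi(\mu,\nu)$ is the set of transport plans with marginals $\mu$ and $\nu$. Estimating it from samples is expensive in high dimension. Gaussian-smoothed optimal transport~\cite{GG20} first convolves both measures with $\sN_\sigma=\sN(0,\sigma^2I_d)$, after which compactly supported measures can be estimated at the parametric rate~\cite{GGNP20}. The price is the bias
\[
\Gap(\sigma):=W_2^2(\mu,\nu)-W_2^2(\mu*\sN_\sigma,\nu*\sN_\sigma)\ \ge 0 .
\]
For $\mu\ne\nu$, the difference of the unsquared distances is within a factor $2$ of $\Gap(\sigma)/W_2(\mu,\nu)$. One always has $\Gap(\sigma)\lesssim\sigma$. For finitely supported measures, only two behaviors occur.

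\begin{proposition}[\cite{DN22}]\label{prop:DN}
Let $\mu,\nu$ be finitely supported. If the optimal plan is unique and is a perfect matching, then $\Gap(\sigma)\lesssim e^{-c/\sigma^2}$ for some $c>0$. Otherwise $\Gap(\sigma)\asymp\sigma$.
\end{proposition}

Ding and Niles-Weed observe that intermediate rates occur for other measures, and they ask for a full characterization of the rate for general probability measures. Some pieces are known. The first order term is governed by the directional derivative of $W_2^2$~\cite{Gig11,AJ20}. For regular densities the gap can be studied through the dissipation of $W_2^2$ along the heat flow~\cite{BGG12}. Fathi, Goldman and Tsodyks~\cite{FGT25} prove lower bounds in terms of the distance from $\nu$ to the translates of an absolutely continuous $\mu$. None of these results determines the order of the gap in general.

This paper gives such a characterization, with no assumption beyond second moments. We prove that
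\begin{equation}\label{eq:main}
\tfrac1{100}\,\sD(\sigma/32)\ \le\ \sL(\sigma)\ \le\ \Gap(\sigma)\ \le\ 500\,d\;\sD(5\sqrt d\,\sigma)\qquad\text{for all }\sigma>0 .
\end{equation}
Both $\sL$ and $\sD$ are defined in Section~\ref{sec:defs} from transport plans between the unsmoothed measures. The quantity $\sL$ measures how poorly the velocity of a particle in a nearly optimal plan can be predicted from its noisy position. The quantity $\sD$ measures how far one optimal plan is from satisfying a version of the strong implementability condition of~\cite{DN22}. As $\sL$ is a supremum and $\sD$ is an infimum, a single plan certifies a lower bound on the gap and a single pairwise inequality certifies an upper bound. By~\eqref{eq:main}, certificates of the right order always exist.

The constants in~\eqref{eq:main} depend on $d$. We also show that $\sL$ describes the gap with universal constants, if one allows an additive error equal to the error of denoising $\mu$ and $\nu$ separately.

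Table~\ref{tab:1} lists the regimes that we then work out. As a by-product, for $\mu$ with density bounded above and below on a Lipschitz domain and $\nu$ with bounded support, we prove
\[
\min_{v\in\RR^d}W_2^2(\mu*\delta_v,\nu)\le C\sigma^{-2}\,\Gap(\sigma).
\]
This also holds for the compactly supported kernels of~\cite[Theorem 1.5]{FGT25}, where the right side is $C\sigma^{-(d+1)}\Gap(\sigma)^{1/3}$ and the optimal exponents are left open. Both of our exponents are sharp.

\begin{table}[t]
\centering\small
\begin{tabular}{c|c|c}
\hline
Condition & $\Gap(\sigma)$ & Reference\\
\hline\hline
None & equivalent to $\sL$ and to $\sD$ & Theorem~\ref{thm:main}\\
\hline
Some optimal plan is not an invertible map$^*$ & $(c+o(1))\sigma$, $c>0$ & Proposition~\ref{prop:linear}\\
\hline
Error bound with exponent $1-1/\alpha-o(1)$, $1<\alpha\le2$ $^*$ & $\le\sigma^{\alpha-o(1)}$ & Theorem~\ref{thm:error}\\
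\hline
Continuous compactly supported densities & $(c+o(1))\sigma^2$ & Proposition~\ref{prop:dens}\\
\hline
Connected support of dimension $s$, not translates & $\gtrsim\sigma^{2s}$ & Theorem~\ref{thm:rigid}\\
\hline
Robust optimal plan$^*$ & $\lesssim e^{-c/\sigma^2}$ & Proposition~\ref{prop:exp}\\
\hline
\end{tabular}
\caption{The gap as $\sigma\downarrow0$. Starred conditions are necessary and sufficient.}
\label{tab:1}
\end{table}

Throughout, $\pi$ is any fixed optimal plan and $Z$ is a standard Gaussian vector. For $z=(x,y)$ we write $u=y-x$ and $x_t=x+tu$, and likewise for $z'=(x',y')$. The symbols $\lesssim$ and $\asymp$ refer to small $\sigma$ and hide constants independent of $\sigma$.

\section{Velocity estimation and implementability with defects}\label{sec:defs}

Write $\mmse(V\mid O)=\EE|V-\EE[V\mid O]|^2$ for the minimum mean square error.

\begin{definition}
For $\gamma\in\Pi(\mu,\nu)$, let $(X,Y)\sim\gamma$ be independent of $Z$, let $X_t=(1-t)X+tY$, and set
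\[
\sM_\sigma(\gamma)=\int_0^1\mmse(Y-X\mid X_t+\sigma Z)\,dt,\qquad
\exc(\gamma)=\EE|Y-X|^2-W_2^2(\mu,\nu).
\]
Define
\[
\sL(\sigma)=\sup_{\gamma\in\Pi(\mu,\nu)}\{\sM_\sigma(\gamma)-\exc(\gamma)\}.
\]
\end{definition}

For a Borel vector field $b=(b_t)_{0\le t\le1}$, put
\[
\sE_b(x,y)=\int_0^1\EE|u-b_t(x_t+\sigma Z)|^2\,dt .
\]
Then $\sM_\sigma(\gamma)=\min_b\int\sE_b\,d\gamma$, and the minimum is attained by the \emph{regression field} $b_t(\xi)=\EE[Y-X\mid X_t+\sigma Z=\xi]$ of $\gamma$. It is classical that convolution lowers kinetic energy~\cite[Section 8.1]{AGS08}. Keeping track of the loss gives the easy inequality in~\eqref{eq:main}.

\begin{proposition}\label{prop:BB}
We have $\sL(\sigma)\le\Gap(\sigma)$. This remains true if $Z$ is replaced, in both quantities, by any noise with a density and a finite second moment.
\end{proposition}

\begin{proof}
The laws of $X_t+\sigma Z$ solve the continuity equation with the regression field $b$ as velocity. By the Benamou--Brenier inequality~\cite[Theorem 8.3.1]{AGS08}, the squared distance between the endpoints is at most $\int_0^1\EE|b_t(X_t+\sigma Z)|^2dt=\EE|Y-X|^2-\sM_\sigma(\gamma)$.
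\end{proof}

We turn to the second quantity. Given a real function $\vp$ of $z$, define the \emph{slack}
\[
S(z,z')=\vp(z')-\vp(z)-\la x,y'-y\ra .
\]
A set is cyclically monotone exactly when $S\ge0$ on it for some $\vp$~\cite{Roc66}. Strong implementability~\cite{DN22} asks that $S$ dominate a positive residual function. The residual that suits general measures is
\begin{align}
f_{r,r'}(z,z')&=\min_{\beta\in\RR^d}\Big\{\tfrac12|\beta|^2+r\,|y'-y-\beta|+r'\,|x'-x-\beta|\Big\}\label{eq:fmin}\\
&=\max_{|a|\le r,\ |a'|\le r'}\Big\{\la a,y'-y\ra-\la a',x'-x\ra-\tfrac12|a-a'|^2\Big\},\qquad r,r'\ge0 .\label{eq:fmax}
\end{align}
The two forms agree by the minimax theorem. We allow each point to violate the inequality $S\ge f$, at a price.

\begin{definition}
A Borel function $h\ge0$ is a \emph{defect at scale $\sigma$} if there are a Borel function $\vp\in L^1(\pi)$ and a set of full $\pi$-measure on which $h$ and $\vp$ are finite and
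\begin{equation}\label{eq:defect}
S(z,z')\ \ge\ f_{r,r'}(z,z')-h(z)e^{r^2/\sigma^2}-h(z')e^{r'^2/\sigma^2}\qquad\text{for all }z,z'\text{ and all }r,r'\ge0 .
\end{equation}
Define
\[
\sD(\sigma)=\inf\Big\{\int\min\Big(h,\frac{h^2}{\sigma^2}\Big)\,d\pi\ :\ h\text{ is a defect at scale }\sigma\Big\}.
\]
\end{definition}

Thus large defects are charged linearly and small ones quadratically. The examples in Section~\ref{sec:ex} use each branch in turn.

\section{The rate for arbitrary measures}

\begin{theorem}\label{thm:main}
For all $\mu,\nu$ on $\RR^d$ with finite second moments, every optimal plan $\pi$ and every $\sigma>0$,
\[
\tfrac1{100}\,\sD(\sigma/32)\le\sL(\sigma)\le\Gap(\sigma)\le500\,d\;\sD(5\sqrt d\,\sigma).
\]
\end{theorem}

In particular, if $\omega$ is nondecreasing and $\omega(2\sigma)\lesssim\omega(\sigma)$, then one of $\Gap,\sL,\sD$ is $\lesssim\omega$ (or $\gtrsim\omega$) if and only if all three are. A rate $\exp(-c\sigma^{-\theta})$ is determined up to the value of $c$.

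The next result removes the dimension. Let $e_\mu(\tau)=\mmse(X\mid X+\tau Z)$ for $X\sim\mu$. This is at most $k\tau^2$ if $\mu$ lives on a $k$-dimensional subspace. The proof is in Section~\ref{sec:aux}.

\begin{theorem}\label{thm:free}
For all $\mu,\nu$ with finite second moments and all $\sigma>0$,
\[
\sL(\sigma)\le\Gap(\sigma)\le\sL(20\sigma)+3e_\mu(20\sigma)+3e_\nu(20\sigma).
\]
\end{theorem}

The proof of Theorem~\ref{thm:main} uses two lemmas, also proved in Section~\ref{sec:aux}. The first produces one vector field whose error is controlled on all segments at once.

\begin{lemma}\label{lem:dual}
There are a vector field $b$ and Borel functions $F\in L^1(\mu)$, $G\in L^1(\nu)$ such that
\[
F(x)+G(y)+\sE_b(x,y)\le|x-y|^2
\]
whenever $F(x)$ and $G(y)$ are finite, and $\int F\,d\mu+\int G\,d\nu\ge W_2^2(\mu,\nu)-\sL(\sigma)$.
\end{lemma}

The second says that a field which fits the segments from $x$ to $y$ and from $x'$ to $y'$ must fit the crossing segment from $x$ to $y'$ badly.

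\begin{lemma}\label{lem:three}
Suppose $\sE_b(z)\le\eps<\infty$ and $\sE_b(z')\le\eps'<\infty$. Let $r,r'\ge0$, and put $\tau=\sigma/32$, $\eta=\sqrt{\eps}\,e^{r^2/2\tau^2}$ and $\eta'=\sqrt{\eps'}\,e^{r'^2/2\tau^2}$. Then
\[
2f_{r,r'}(z,z')\le\sE_b(x,y')+8(\eta^2+r\eta)+8(\eta'^2+r'\eta').
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The middle inequality is Proposition~\ref{prop:BB}.

\smallskip\noindent\emph{First inequality.}
Take $b,F,G$ from Lemma~\ref{lem:dual}. On the set where $F(x)$ and $G(y)$ are finite, put
\[
\eps(z)=|u|^2-F(x)-G(y),\qquad \vp(z)=\tfrac12\big(|y|^2-G(y)\big).
\]
Then $\sE_b\le\eps$ and $\int\eps\,d\pi\le\sL(\sigma)$. Moreover,
\[
2S(z,z')=|y'-x|^2-F(x)-G(y')-\eps(z)\ge\sE_b(x,y')-\eps(z).
\]
Let $\tau=\sigma/32$. Since $r\le\tau e^{r^2/2\tau^2}$, Lemma~\ref{lem:three} shows that $h=5(\eps+\tau\sqrt\eps)$ is a defect at scale $\tau$. If $\eps\ge\tau^2$ then $h\le10\eps$, and otherwise $h^2/\tau^2\le100\eps$. Hence $\sD(\tau)\le100\,\sL(\sigma)$.

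\smallskip\noindent\emph{Last inequality.}
Now let $\tau=5\sqrt d\,\sigma$, and let $(\vp,h)$ satisfy~\eqref{eq:defect} at scale $\tau$ with $\int\min(h,h^2/\tau^2)\,d\pi<\infty$. We extend $\vp$ to a potential on $\RR^d$ at time $t=1/2$, mollify it there, and propagate it to the times $0$ and $1$. The extension is in the spirit of the explicit $C^{1,1}$ Whitney extensions of~\cite{ALM18}. The mollification is what turns $h$ into $h^2/\sigma^2$.

\smallskip\noindent\emph{Step 1: extension.}
Write $m=(x+y)/2$ and $k_z(a)=h(z)e^{|a|^2/\tau^2}$, and define the affine function
\[
\ell_z(\xi)=\tfrac12|y|^2-\vp(z)-\tfrac14|u|^2+\la u,\xi-m\ra .
\]
Expanding squares gives
\begin{align*}
\ell_z(\xi)+|\xi-m-a|^2&=\tfrac12|y|^2-\vp(z)-\tfrac12|u|^2+\la u,a\ra+|\xi-x-a|^2,\\
\ell_{z'}(\xi)-|\xi-m'-a'|^2&=\tfrac12|y'|^2-\vp(z')+\la u',a'\ra-|\xi-y'-a'|^2 .
\end{align*}
We have $|\xi-x-a|^2+|\xi-y'-a'|^2\ge\frac12|y'-x+a'-a|^2$. So the first line minus the second is at least
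\[
S(z,z')-\la a,y'-y\ra+\la a',x'-x\ra+\tfrac12|a-a'|^2\ \ge\ -k_z(a)-k_{z'}(a'),
\]
by~\eqref{eq:fmax} and~\eqref{eq:defect}. Therefore
\[
w(\xi):=\sup_{z',a'}\big\{\ell_{z'}(\xi)-|\xi-m'-a'|^2-k_{z'}(a')\big\}\ \le\ \ell_z(\xi)+|\xi-m-a|^2+k_z(a)
\]
for all $z,a,\xi$. Together with the definition of $w$, this shows that $R_z:=(w-\ell_z)(m+\cdot)$ satisfies
\begin{equation}\label{eq:sandwich}
|R_z(a+v)|\le k_z(a)+|v|^2\qquad\text{for all }a,v\in\RR^d .
\end{equation}
In particular $w$ has at most quadratic growth. It is continuous because $w+|\cdot|^2$ is convex.

\smallskip\noindent\emph{Step 2: mollification.}
Let $\bar w=w*\sN_\sigma$ and $\bar R_z=R_z*\sN_\sigma$. As $\ell_z$ is affine, $\bar R_z=(\bar w-\ell_z)(m+\cdot)$. Put
\[
\kappa=\kappa_z(a)=\sup_{|v|\le\sigma}\big(\EE\,k_z(a+v+\sigma Z)^2\big)^{1/2},\qquad \Lambda_z(a)=\min(\kappa,\kappa^2/\sigma^2).
\]
Split any $v$ into a vector of norm at most $\sigma$ and one of norm $(|v|-\sigma)_+$. Then~\eqref{eq:sandwich} gives
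\begin{equation}\label{eq:sup}
|\bar R_z(a+v)|\le\kappa+(|v|-\sigma)_+^2 .
\end{equation}
The formula $\nabla\bar R_z(\xi)=\sigma^{-1}\EE[Z R_z(\xi+\sigma Z)]$, the bound $|R_z|\le k_z$ and Cauchy--Schwarz in each direction give $|\nabla\bar R_z(a+v)|\le\kappa/\sigma$ for $|v|\le\sigma$. We claim that
\begin{equation}\label{eq:osc}
|\bar R_z(a+v)-\bar R_z(a)|\le|v|^2+2\Lambda_z(a)\qquad\text{for all }v .
\end{equation}
By~\eqref{eq:sup}, the left side is always at most $|v|^2+2\kappa$. If $|v|\le\sigma$, it is at most $\kappa|v|/\sigma\le|v|^2+\kappa^2/\sigma^2$. If $|v|>\sigma$, then by~\eqref{eq:sup} it is at most $2\kappa+|v|^2-\sigma^2\le|v|^2+\kappa^2/\sigma^2$. This proves~\eqref{eq:osc}.

\smallskip\noindent\emph{Step 3: potentials for the smoothed problem.}
Define the upper semicontinuous functions
\[
P(\xi_0)=\inf_\xi\{|\xi-\xi_0|^2-\bar w(\xi)\},\qquad Q(\xi_1)=\inf_\xi\{|\xi-\xi_1|^2+\bar w(\xi)\}.
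\]
Taking $\xi=(\xi_0+\xi_1)/2$ in both shows $P(\xi_0)+Q(\xi_1)\le\frac12|\xi_0-\xi_1|^2$. Also $P\le-\bar w$ and $Q\le\bar w$, so their positive parts have at most quadratic growth. For $\xi=m+a+v$ we have $\xi-x-a=v+u/2$, $\xi-y-a=v-u/2$, and
\[
\bar w(\xi)=\bar w(m+a)+\la u,v\ra+\bar R_z(a+v)-\bar R_z(a).
\]
Hence~\eqref{eq:osc} yields
\[
P(x+a)\ge\tfrac14|u|^2-\bar w(m+a)-2\Lambda_z(a),\qquad Q(y+a)\ge\tfrac14|u|^2+\bar w(m+a)-2\Lambda_z(a).
\]
Add these and integrate over $(z,a)\sim\pi\otimes\sN_\sigma$. The left side is at most $\frac12W_2^2(\mu*\sN_\sigma,\nu*\sN_\sigma)$ by weak duality, so
\[
\Gap(\sigma)\le8\int\EE\,\Lambda_z(\sigma Z)\,d\pi(z).
\]
Finally, $\kappa_z(a)^2\le h(z)^2\theta(a)$, where $\theta(a)=e^{6(|a|^2+\sigma^2)/\tau^2}\,\EE e^{6|Z|^2/(25d)}\ge1$. Thus $\Lambda_z(a)\le25d\,\theta(a)\min(h,h^2/\tau^2)$. Since
\[
\EE\,\theta(\sigma Z)=e^{6/(25d)}\Big(1-\frac{12}{25d}\Big)^{-d}\le\frac{25}{13}e^{6/25}\le\frac52,
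\]
we get $\Gap(\sigma)\le500d\int\min(h,h^2/\tau^2)\,d\pi$.
\end{proof}

\section{Case I: between linear and quadratic rates}

In this range the following exact formula is convenient. Call a law of $(X,Z,Y,Z')$ \emph{admissible} if $(X,Z)\sim\mu\otimes\sN_1$ and $(Y,Z')\sim\nu\otimes\sN_1$, and let $\gamma$ be the law of $(X,Y)$. By gluing, every plan between the smoothed measures is the law of $(X+\sigma Z,Y+\sigma Z')$ under some admissible law. Expanding the square gives
\begin{equation}\label{eq:rep}
\Gap(\sigma)=\max_{\text{admissible}}\Big\{2\sigma\,\EE\la Y,Z\ra+2\sigma\,\EE\la X,Z'\ra-\sigma^2\,\EE|Z-Z'|^2-\exc(\gamma)\Big\}.
\end{equation}

We first record the linear term, which is a two-sided form of the directional derivative formula in~\cite{Gig11}; see also~\cite{AJ20}. Let $\mathsf w(\rho)$ be the maximum of $\EE\la V,Z\ra$ over couplings of $V\sim\rho$ with $Z$. Let $\gamma_x$ and $\gamma^y$ be the conditional laws of $Y$ given $X=x$ and of $X$ given $Y=y$. We say that $\gamma$ is an \emph{invertible map} if almost all of these laws are point masses.

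\begin{proposition}\label{prop:linear}
We have
\[
\lim_{\sigma\downarrow0}\frac{\Gap(\sigma)}\sigma=2\max_{\gamma\text{ optimal}}\Big\{\int\mathsf w(\gamma_x)\,d\mu(x)+\int\mathsf w(\gamma^y)\,d\nu(y)\Big\}.
\]
The limit is zero if and only if the optimal plan is unique and is an invertible map.
\end{proposition}

\begin{proof}
The admissible laws form a $W_2$-compact set on which every term in~\eqref{eq:rep} is continuous, and maximizers have $\exc(\gamma)=O(\sigma)$. So the limit is the maximum of $2\EE\la Y,Z\ra+2\EE\la X,Z'\ra$ over admissible laws with $\gamma$ optimal. For fixed $\gamma$, the two terms can be maximized separately, conditionally on $X$ and on $Y$, and then glued. This gives the formula. Next, $\mathsf w(\rho)\ge0$, with equality only for point masses. So the limit vanishes exactly when every optimal plan is an invertible map. This forces uniqueness, since the average of two distinct such plans is not a map.
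\end{proof}

Suppose now that $\pi$ is an invertible map $T$, and define
\[
\dev(\gamma)=\int\big(|y-T(x)|+|x-T^{-1}(y)|\big)\,d\gamma,\qquad
\sK(r)=\sup_{\gamma\in\Pi(\mu,\nu)}\{r\,\dev(\gamma)-\exc(\gamma)\}.
\]
Error bounds, which control the distance from a plan to $T$ by its excess cost, are studied in~\cite{LN21,For26,Rua26}. Above the quadratic rate, the gap is essentially the Legendre transform of the best such bound.

\begin{theorem}\label{thm:error}
If $\pi$ is an invertible map, there is $C=C(\mu,\nu)$ such that for $\sigma\le1/2$,
\[
C^{-1}\sK(\sigma/16)-\sigma^2\ \le\ \Gap(\sigma)\ \le\ \sK\big(C\sigma\sqrt{\log(1/\sigma)}\big)+C\sigma^2 .
\]
Consequently, for $1<\alpha\le2$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Gap(\sigma)\lesssim\sigma^{\alpha'}$ for every $\alpha'<\alpha$;
\item[(ii)] for every $0<\theta<1-1/\alpha$ there is $C_\theta$ with $\dev\le C_\theta\,\exc^{\theta}$ on $\Pi(\mu,\nu)$.
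\end{itemize}
\end{theorem}

\begin{proof}
Let $(X,Y)\sim\gamma$. The points $z=(X,T(X))$ and $z'=(T^{-1}(Y),Y)$ both have law $\pi$, so $\EE S(z,z')=\exc(\gamma)/2$ for every $\vp\in L^1(\pi)$. By~\eqref{eq:fmax}, $f_{\tau,\tau}\ge\tau(|y'-y|+|x'-x|)-2\tau^2$. Take expectations in~\eqref{eq:defect} at scale $\tau=\sigma/32$ with $r=r'=\tau$, and use $h\le\min(h,h^2/\tau^2)+\tau^2$. This gives $\sK(2\tau)\le C(\sD(\tau)+\tau^2)$, and Theorem~\ref{thm:main} gives the lower bound.

For the upper bound, note that in~\eqref{eq:rep}, for any $\lambda>0$,
\[
\EE\la Y,Z\ra=\EE\la Y-T(X),Z\ra\le\lambda\,\EE|Y-T(X)|+2\|Y\|_{L^2}\|(|Z|-\lambda)_+\|_{L^2}.
\]
The same holds for $\EE\la X,Z'\ra$ with $T^{-1}$. Choose $\lambda=C\sqrt{\log(1/\sigma)}$ so that the last norm is at most $\sigma$.

Since $\dev$ is bounded, optimizing in $r$ shows that for $\alpha'>1$ we have $\sK(r)\lesssim r^{\alpha'}$ if and only if $\dev\le C\exc^{1-1/\alpha'}$. The equivalence follows.
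\end{proof}

For spread out measures one can say more without any regularity of $T$. Part (ii) below extends the dissipation formula of~\cite{BGG12} to this setting. The divergences in it are nonnegative measures on the open sets where the densities are positive, and their singular parts contribute.

\begin{proposition}\label{prop:dens}
Let $\mu,\nu$ be compactly supported.
\begin{itemize}
\item[(i)] If both give mass at most $Cr^s$ to every ball of radius $r$, where $d-1<s\le d$, then $\Gap(\sigma)\lesssim\sigma^{2-d+s}$.
\item[(ii)] If they have densities $\rho_\mu,\rho_\nu$ that are continuous on $\RR^d$, then
\[
\lim_{\sigma\downarrow0}\frac{\Gap(\sigma)}{\sigma^2}=\int\rho_\mu\,d(\operatorname{div}T)+\int\rho_\nu\,d(\operatorname{div}T^{-1})-2d .
\]
\end{itemize}
\end{proposition}

The proof is in Section~\ref{sec:aux}. Section~\ref{sec:ex} shows that the exponent in (i) is sharp.

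\section{Case II: quadratic and faster rates}

A small gap forces the displacement $u=y-x$ to vary slowly. On a connected support, this limits how small the gap can be.

\begin{theorem}\label{thm:rigid}
The following hold for Gaussian noise, and also for any noise $\sigma Z$ where $Z$ has a finite second moment and a density bounded below on the unit ball.
\begin{itemize}
\item[(i)] Suppose that the support of $\mu$ is compact and connected, and that $\mu(B(x,r))\ge cr^s$ for all $x$ in it and all $r\le1$, where $s\ge1$. If $\nu$ is not a translate of $\mu$, then $\Gap(\sigma)\gtrsim\sigma^{2s}$.
\item[(ii)] Suppose that $\mu$ is carried by a bounded connected Lipschitz domain $\Omega$, on which its density is bounded above and below. For every $\nu$ supported in $B(0,R)$ and every $\sigma\le1$,
\[
\min_{v\in\RR^d}W_2^2(\mu*\delta_v,\nu)\le C\sigma^{-2}\,\Gap(\sigma),
\]
where $C$ depends only on $\Omega$, $R$, the density bounds and the law of $Z$.
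\end{itemize}
\end{theorem}

\begin{proof}
We derive a pointwise inequality of Haj\l asz type~\cite{Haj96} and then glue over a cover. A gluing step also appears in~\cite{FGT25}. The gain comes from using Proposition~\ref{prop:BB} in place of a stability estimate for optimal maps.

Let $b$ be the regression field of $\pi$ and let $\eps=\sE_b$, so that $\int\eps\,d\pi\le\Gap(\sigma)$. Suppose $|x-x'|\le\sigma/2$. For $t\le\min\{1,\sigma/(2|u-u'|)\}$ we have $|x_t-x'_t|\le\sigma$. Then $x_t+\sigma Z$ and $x'_t+\sigma Z$ both have density at least $c\sigma^{-d}$ on a common ball of radius $\sigma/2$. Since $|u-b_t|^2+|u'-b_t|^2\ge\frac12|u-u'|^2$, we get
\[
\eps(z)+\eps(z')\ge c\min\{|u-u'|^2,\sigma|u-u'|\}.
\]
Thus, with $g=C(\sqrt\eps+\eps/\sigma)$,
\begin{equation}\label{eq:haj}
|u-u'|\le g(z)+g(z')\qquad\text{whenever }|x-x'|\le\sigma/2 .
\end{equation}
Take a maximal $\sigma/16$-separated subset of the support of $\mu$, and let $B_i$ be the open balls of radius $\sigma/8$ around its points. They cover the support with bounded overlap. Let $u_i$ and $g_i$ be the $\pi$-averages of $u$ and $g$ over $\{x\in B_i\}$. Averaging~\eqref{eq:haj} gives
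\begin{equation}\label{eq:avg}
|u-u_i|\le g(z)+g_i\quad\text{if }x\in B_i,\qquad |u_i-u_j|\le g_i+g_j\quad\text{if }B_i\cap B_j\neq\emptyset .
\end{equation}

(i) The intersection graph of the balls is connected, so $|u_i-u_1|\le2\sum_jg_j\le C\sigma^{-s}\int g\,d\pi$ for every $i$. Therefore
\[
\min_v\int|u-v|\,d\pi\le C\sigma^{-s}\big(\sqrt{\Gap(\sigma)}+\Gap(\sigma)/\sigma\big).
\]
The left side is a positive constant. Hence $\Gap(\sigma)\gtrsim\min(\sigma^{2s},\sigma^{s+1})=\sigma^{2s}$.

(ii) Let $(\chi_i)$ be a partition of unity on $\Omega$ subordinate to $(B_i)$, with $|\nabla\chi_i|\le C/\sigma$. Put $\tilde u=\sum_iu_i\chi_i$ and $\bar g=\sum_ig_i\mathbf 1_{B_i}$. By~\eqref{eq:avg}, $|u-\tilde u(x)|\le g(z)+\bar g(x)$ and $|\nabla\tilde u|\le C\bar g/\sigma$. On a bounded Lipschitz domain one has the potential estimate
\[
|\tilde u(x)-v|\le C\int_\Omega|\nabla\tilde u(\xi)|\,|x-\xi|^{1-d}\,d\xi,
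\]
where $v$ is an average of $\tilde u$ (see~\cite{Haj01}). The map $g\mapsto\bar g$ and this integral operator are bounded on $L^1$ and on $L^2$, uniformly in $\sigma$. Applying them to the two terms of $g$ separately gives $|u-v|\le A_1+A_2$, with $A_1,A_2\ge0$ and
\[
\int A_1^2\,d\pi+\int A_2\,d\pi\le C\sigma^{-2}\int\eps\,d\pi .
\]
Since the supports are bounded, also $|u-v|\le C$, so $|u-v|^2\le4A_1^2+2CA_2$. Finally, $W_2^2(\mu*\delta_v,\nu)\le\int|u-v|^2d\pi$.
\end{proof}

The fastest regime is described by the robustness of~\cite{DN22}, and sufficiency below is their argument. Call $\pi$ \emph{$r$-robust} if $\{(x+a,y+a):z\in\operatorname{supp}\pi,\ |a|\le r\}$ is cyclically monotone.

\begin{proposition}\label{prop:exp}
We have $\Gap(\sigma)\lesssim e^{-c/\sigma^2}$ for some $c>0$ if and only if $\pi$ is $r$-robust for some $r>0$.
\end{proposition}

\begin{proof}
If $\pi$ is $r$-robust, adding the common noise $\sigma Z\mathbf 1_{\{\sigma|Z|\le r\}}$ keeps it optimal and so preserves $W_2$. This noise is within $Ce^{-c/\sigma^2}$ of $\sigma Z$ in $L^2$, and the triangle inequality gives the bound.

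If $\pi$ is not $r$-robust, some finite cycle of pairs $(z_i,a_i)$ violates cyclical monotonicity. It does so by a fixed margin on small neighborhoods of these pairs. For small $\sigma$, each neighborhood has $\pi\otimes\sN_\sigma$-mass at least $e^{-r^2/\sigma^2}$. Rerouting a fixed fraction of this mass along the cycle gives $\Gap(\sigma)\gtrsim e^{-r^2/\sigma^2}$. If this holds for every $r>0$, no exponential bound is possible.
\end{proof}

\section{Examples}\label{sec:ex}

In this section and the next, $p=y'-y$ and $q=x'-x$.

\paragraph{A jump.}
Let $\mu$ be any symmetric law on $[-1,1]$ with no atom at $0$, and let $\nu$ be its image under the increasing map $T(x)=x+\operatorname{sgn}x$. Then
\[
\sigma\int e^{-2x^2/\sigma^2}d\mu\ \lesssim\ \Gap(\sigma)\ \lesssim\ \sigma\int e^{-x^2/(25\sigma^2)}d\mu .
\]
For the upper bound, take $\vp=x^2/2$, and take $\beta=q$ in~\eqref{eq:fmin}. If $x,x'$ have the same sign, then $S=q^2/2\ge f_{r,r'}$. Otherwise $S=q^2/2+2|x|$ and $f_{r,r'}\le q^2/2+2r$. Since $2(r-|x|)\le\sigma e^{(r^2-x^2)/\sigma^2}$, the function $h=\sigma e^{-x^2/\sigma^2}$ is a defect at scale $\sigma$, and Theorem~\ref{thm:main} applies.

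For the lower bound, use $\Gap(\sigma)\ge\sM_\sigma(\pi)$. Revealing $|X|$ can only lower the error. Given $|X|=|x|$, the error in estimating $\operatorname{sgn}X$ at time $t$ is at least $\PP(\sigma Z>|x|+t)$. Integrate over $t\le\sigma$.

A density proportional to $|x|^{\alpha-2}$ thus gives $\Gap(\sigma)\asymp\sigma^\alpha$, for any $\alpha>1$. A density proportional to $\exp(-|x|^{-\theta})$ gives $-\log\Gap(\sigma)\asymp\sigma^{-2\theta/(\theta+2)}$. Taking the product of both measures with the uniform law on $[0,1]^{d-1}$ does not change the gap. So the choice $\alpha=2-d+s$ shows that Proposition~\ref{prop:dens}(i) is sharp.

\paragraph{The Koch curve.}
Let $\zeta:[0,1]\to\RR^d$ satisfy $c|t-t'|^{1/s}\le|\zeta(t)-\zeta(t')|\le C|t-t'|^{1/s}$ with $s\ge1$. For the Koch curve, $s=\log4/\log3$. For $t$ uniform and a small fixed $\delta>0$, let $\pi$ be the law of $(\zeta(t),\zeta(t)+\delta te_1)$, with marginals $\mu,\nu$. We claim that
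\[
\Gap(\sigma)\asymp\sigma^{2s}.
\]
Take $\vp=\frac12|\zeta(t)|^2+\delta\int_0^t\zeta_1$. Then $S=\frac12|q|^2+\delta\int_t^{t'}(\zeta_1-\zeta_1(t))$, so
\[
\big|S-\tfrac12|q|^2\big|\le C\delta|q|^{1+s},\qquad|p-q|\le C\delta|q|^s .
\]
For small $\delta$ this gives $S\ge|q|^2/4$ and $|p|\le2|q|$. In particular $\pi$ is optimal, and since $u$ is not constant, $\nu$ is not a translate of $\mu$. Let $\bar r=\max(r,r')$. If $|q|\ge12\bar r$, the choice $\beta=0$ gives $f_{r,r'}\le3\bar r|q|\le S$. Otherwise the choice $\beta=q$ gives $f_{r,r'}-S\le C\bar r^{1+s}$. So the constant $h=C\sigma^{1+s}$ is a defect, and $\sD(\sigma)\le h^2/\sigma^2\lesssim\sigma^{2s}$. Theorem~\ref{thm:rigid}(i) gives the matching lower bound, and is therefore sharp.

\paragraph{A dilation.}
Let $T(x)=(1+\delta)x$ with $0<\delta\le1$. Testing the smoothed dual problem with the potential $(1+\delta)|x|^2/2$ gives $\Gap(\sigma)\le\delta^2\sigma^2\EE|Z|^2$, for any noise. On the other hand, $\min_vW_2^2(\mu*\delta_v,\nu)=\delta^2\,\EE|X-\EE X|^2$. So neither exponent in Theorem~\ref{thm:rigid}(ii) can be improved.

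\section{Auxiliary proofs}\label{sec:aux}

This section contains the proofs of Lemma~\ref{lem:dual}, Lemma~\ref{lem:three}, Theorem~\ref{thm:free} and Proposition~\ref{prop:dens}.

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Let $n_\sigma$ be the density of $\sN_\sigma$. For a plan $\gamma$, put
\[
\rho_t(\xi)=\int n_\sigma(\xi-x_t)\,d\gamma>0,\qquad J_t(\xi)=\int u\,n_\sigma(\xi-x_t)\,d\gamma .
\]
The regression field of $\gamma$ is the continuous field $J/\rho$, and
\[
\sM_\sigma(\gamma)-\exc(\gamma)=W_2^2(\mu,\nu)-\int_0^1\!\!\int\frac{|J_t|^2}{\rho_t}\,d\xi\,dt .
\]
For fixed $(t,\xi)$, both $\rho_t(\xi)$ and $J_t(\xi)$ are continuous in $\gamma$ on the compact set $\Pi(\mu,\nu)$. By Fatou's lemma the right side is upper semicontinuous, so it has a maximizer $\gamma_0$. Let $b$ be the regression field of $\gamma_0$.

Given another plan $\gamma$ and $0<\lambda<1$, let $b^\lambda$ be the regression field of $\gamma_\lambda=(1-\lambda)\gamma_0+\lambda\gamma$. Since $\int\sE_{b^\lambda}\,d\gamma_0\ge\sM_\sigma(\gamma_0)$,
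\[
\sL(\sigma)\ge\int\sE_{b^\lambda}\,d\gamma_\lambda-\exc(\gamma_\lambda)\ge(1-\lambda)\sL(\sigma)+\lambda\Big(\int\sE_{b^\lambda}\,d\gamma-\exc(\gamma)\Big).
\]
As $\lambda\downarrow0$, $b^\lambda\to b$ pointwise. Fatou's lemma gives $\int\sE_b\,d\gamma\le\sL(\sigma)+\exc(\gamma)$ for every plan $\gamma$.

The function $H=\sE_b+|x+y|^2$ is nonnegative and lower semicontinuous. By the last inequality, every plan satisfies
\[
\int H\,d\gamma\le A:=\sL(\sigma)-W_2^2(\mu,\nu)+2\int|x|^2d\mu+2\int|y|^2d\nu .
\]
We finish with a case of Kellerer's duality theorem~\cite{Kel84}, whose proof we recall. Choose bounded continuous $H_n$ with $0\le H_n\uparrow H$. Kantorovich duality gives bounded continuous $F_n,G_n$ with $H_n(x,y)\le F_n(x)+G_n(y)$ and $\int F_n\,d\mu+\int G_n\,d\nu\le A+1/n$. Adding opposite constants, we may assume $F_n,G_n\ge0$. By Koml\'os's theorem, the Ces\`aro means of both sequences along a common subsequence converge almost everywhere. Let $F_\infty,G_\infty$ be the pointwise upper limits of these means. Then $H(x,y)\le F_\infty(x)+G_\infty(y)$ everywhere, and $\int F_\infty\,d\mu+\int G_\infty\,d\nu\le A$ by Fatou's lemma. Take $F=2|x|^2-F_\infty$ and $G=2|y|^2-G_\infty$.
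\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
We may assume that $\sE:=\sE_b(x,y')$ is finite. Cauchy--Schwarz against the Gaussian likelihood ratio gives, for any vector-valued $\psi$,
\begin{equation}\label{eq:CM}
\EE|\psi(a+\sigma Z)|\le e^{|a|^2/2\sigma^2}\big(\EE|\psi(\sigma Z)|^2\big)^{1/2}.
\end{equation}
In particular $\bar b_t=b_t*\sN_\sigma$ is defined everywhere for almost every $t$. Put $v=y'-x$ and $\beta(t)=v-\bar b_t(x+tv)$. By Jensen's inequality, $\int_0^1|\beta|^2\le\sE$. Note that
\[
v=u+p=u'+q,\qquad x+tv=x_t+tp=x'_t-(1-t)q .
\]
Apply~\eqref{eq:CM} to $\psi=u-b_t(x_t+\cdot)$ and to $\psi=u'-b_t(x'_t+\cdot)$. For $0\le s\le1$ this gives
\begin{align}
\|\beta-p\|_{L^2(0,s)}&\le\eta&&\text{if }s|p|\le32r,\label{eq:a}\\
\|\beta-q\|_{L^2(1-s,1)}&\le\eta'&&\text{if }s|q|\le32r',\label{eq:b}\\
|p-q|&\le\eta+\eta'&&\text{if }|p|,|q|\le32\max(r,r').\label{eq:c}
\end{align}
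For~\eqref{eq:c}, use $p-q=u'-u$ and $|x'_t-x_t|\le\max(|p|,|q|)$, and compare both $u$ and $u'$ in $L^2(0,1)$ with $\bar b_t(x'_t)$ if $r\ge r'$, or with $\bar b_t(x_t)$ otherwise. These bounds and~\eqref{eq:fmin} are symmetric under exchanging $(p,r,\eta)$ with $(q,r',\eta')$ and reversing time. So we may assume $r\ge r'$.

\emph{Suppose $|p|\le16r$.} By~\eqref{eq:a}, $\bar\beta=\int_0^1\beta$ satisfies $|\bar\beta-p|\le\eta$. Using $\bar\beta$ in~\eqref{eq:fmin},
\[
2f_{r,r'}\le\sE+4r\eta+2r'|p-q| .
\]
If $|q|\le32r$, then~\eqref{eq:c} bounds the last term by $2r\eta+2r'\eta'$. If $|q|>32r$, take $s=r'/|q|$. Then~\eqref{eq:a} on $(0,1)$ and~\eqref{eq:b} give $\sqrt s\,|p-q|\le\eta+\eta'$. As $|p-q|\ge|q|/2$,
\[
2r'|p-q|\le4s|p-q|^2\le8\eta^2+8\eta'^2 .
\]

\emph{Suppose $|p|>16r$.} Using the zero vector in~\eqref{eq:fmin} gives $2f_{r,r'}\le2r|p|+2r'|q|$. By~\eqref{eq:a} with $s=8r/|p|<1/2$,
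\[
\int_0^{1/2}|\beta|^2\ge\tfrac12s|p|^2-\eta^2=4r|p|-\eta^2 .
\]
If $|q|\le|p|$, this already gives $2f_{r,r'}\le\sE+\eta^2$. Otherwise $|q|>16r'$, and~\eqref{eq:b} gives $\int_{1/2}^1|\beta|^2\ge4r'|q|-\eta'^2$ in the same way. Adding the two bounds gives $2f_{r,r'}\le\sE+\eta^2+\eta'^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Only the upper bound remains. We use a chaining argument. The link between Gaussian widths and rate--distortion or MMSE integrals on which it rests appears in~\cite{Liu25,Zad26}.

Take a maximizer in~\eqref{eq:rep}. Put $\tau=20\sigma$ and $M=\sM_\tau(\gamma)$, and write $e_\mu,e_\nu$ for $e_\mu(\tau),e_\nu(\tau)$. Let $B,B'$ be standard Brownian motions independent of everything else, and set
\[
\hat Y=\EE[Y\mid Y+\tau B_1],\qquad\hat X=\EE[X\mid X+\tau B'_1],\qquad V=(Y-\hat Y)-(X-\hat X).
\]
Since $Y-\hat Y$ is independent of $Z'$ and $X-\hat X$ is independent of $Z$,
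\[
\EE\la Y,Z\ra+\EE\la X,Z'\ra=\EE\la\hat Y,Z\ra+\EE\la\hat X,Z'\ra+\EE\la V,Z-Z'\ra .
\]
Also $2\sigma\la V,Z-Z'\ra-\sigma^2|Z-Z'|^2\le|V|^2$. Hence
\begin{equation}\label{eq:split}
\Gap(\sigma)\le2\sigma\,\EE\la\hat Y,Z\ra+2\sigma\,\EE\la\hat X,Z'\ra+2e_\mu+2e_\nu-\exc(\gamma).
\end{equation}

For $0<t\le1$, let $O_t=Y+\tau B_{1/t^2}$, and let $\mathcal F_t$ be generated by $X$ and $(O_s)_{s\le t}$. The martingale $Y_t=\EE[Y\mid\mathcal F_t]=\EE[Y\mid X,O_t]$ tends to $\EE[Y\mid X]$ in $L^2$ as $t\downarrow0$, and this limit is independent of $Z$. The function $m(t)=\EE|Y-Y_t|^2$ is nonincreasing. The vector $(1-t)X+tO_t$ is $\mathcal F_t$-measurable and equals $X_t$ plus independent $\sN_\tau$ noise. Therefore $\int_0^1m\le M$.

A law with mean $a$ has relative entropy at least $|a|^2/2$ with respect to $\sN_1$. Combining this with the independence of $Z$ and $X$ and the data processing inequality, we get
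\[
\EE\big|\EE[Z\mid\mathcal F_t]\big|^2\le2I(Z;O_t\mid X)\le2I(Y;O_t\mid X)=\frac2{\tau^2}\int_0^ts\,m(s)\,ds .
\]
The equality is the I-MMSE formula~\cite{GSV05}: the derivative of the mutual information in the signal-to-noise ratio, here $t^2/\tau^2$, is half the MMSE. With $t_j=2^{-j}$, Cauchy--Schwarz and the AM--GM inequality give
\[
\EE\la Y_1,Z\ra=\sum_{j\ge0}\EE\la Y_{t_j}-Y_{t_{j+1}},Z\ra\le\frac1{2\tau}\sum_{j\ge0}\Big(t_j\,m(t_{j+1})+\frac2{t_j}\int_0^{t_j}s\,m(s)\,ds\Big)\le\frac{4M}\tau .
\]
The last step uses $t_j\,m(t_{j+1})\le4\int_{t_{j+2}}^{t_{j+1}}m$ and $\sum_{j:\,t_j\ge s}t_j^{-1}\le2/s$. Next, $\hat Y-Y_1$ is $\mathcal F_1$-measurable with second moment at most $e_\nu$, so $\EE\la\hat Y-Y_1,Z\ra\le\sqrt{2Me_\nu}/\tau$. Altogether
\[
\EE\la\hat Y,Z\ra\le(5M+e_\nu/2)/\tau .
\]
By symmetry $\EE\la\hat X,Z'\ra\le(5M+e_\mu/2)/\tau$. Now~\eqref{eq:split} gives $\Gap(\sigma)\le M-\exc(\gamma)+3e_\mu+3e_\nu$, and $M-\exc(\gamma)\le\sL(\tau)$.
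\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dens}]
Let $\mu_r,\nu_r$ be the densities of $\mu*\sN_r$ and $\nu*\sN_r$. For a finite convex function $\psi$ with finite conjugate $\psi^*$, the heat equation gives
\[
\mathcal J_\sigma(\psi):=\int\psi\,d(\mu_\sigma-\mu)+\int\psi^*\,d(\nu_\sigma-\nu)=\int_0^\sigma r\Big(\int\mu_r\,d\Delta\psi+\int\nu_r\,d\Delta\psi^*\Big)dr,
\]
where the Laplacians are nonnegative measures. Let $\psi_\sigma$ be a Brenier potential for the smoothed measures. Both it and its conjugate are finite, since these measures have full support. Let $\psi_0$ be a Lipschitz Brenier potential for $(\mu,\nu)$, plus the squared distance to a ball containing the support of $\mu$. Then $\psi_0$ is still optimal, and both $\psi_0$ and $\psi_0^*$ have at most quadratic growth. Using each potential as a competitor in the other dual problem gives
\[
\mathcal J_\sigma(\psi_\sigma)\le\tfrac12\Gap(\sigma)+d\sigma^2\le\mathcal J_\sigma(\psi_0).
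\]

(i) For $r\le1$ we have $\mu_r(x)\le Cr^{s-d}\exp(-\operatorname{dist}(x,\operatorname{supp}\mu)^2/4)$, and likewise for $\nu_r$. The masses that $\Delta\psi_0$ and $\Delta\psi_0^*$ give to $B(0,R)$ grow polynomially in $R$. Hence $\mathcal J_\sigma(\psi_0)\lesssim\sigma^{2-d+s}$.

(ii) The same bound with $s=d$ and dominated convergence give
\[
2\sigma^{-2}\mathcal J_\sigma(\psi_0)\to\int\rho_\mu\,d\Delta\psi_0+\int\rho_\nu\,d\Delta\psi_0^* .
\]
This is the required upper bound, because $\Delta\psi_0=\operatorname{div}T$ on $\{\rho_\mu>0\}$ and $\Delta\psi_0^*=\operatorname{div}T^{-1}$ on $\{\rho_\nu>0\}$.

For the lower bound, take a smooth compactly supported $\chi\ge0$ with $\chi<\rho_\mu$ on its support. As $\mu_r\to\rho_\mu$ uniformly, we have $\mu_r\ge\chi$ for small $r$. The optimal plans $\pi_\sigma$ of the smoothed problems converge in $W_2$ to the unique optimal plan $\pi$. So
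\[
\int\chi\,d\Delta\psi_\sigma=-\int\frac{\la\nabla\chi(x),y\ra}{\mu_\sigma(x)}\,d\pi_\sigma\ \longrightarrow\ -\int\frac{\la\nabla\chi(x),y\ra}{\rho_\mu(x)}\,d\pi=\int\chi\,d\Delta\psi_0 .
\]
Argue in the same way for $\psi_\sigma^*$, and let the test functions increase to $\rho_\mu$ and $\rho_\nu$.
\end{proof}

\end{document}
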